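# A short proof of uniqueness for the Lane–Emden problem in smooth convex planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $-\Delta u=u^p$, $p>1$, has exactly one positive Dirichlet solution in a smooth bounded convex planar domain. The solution is a nondegenerate ground state of Morse index one, and $u^{-(p-1)/2}$ has positive definite Hessian. The two known proofs solve a Minkowski-type problem and compare $u$ with the ground state of the resulting domain. We instead attach to $u$ an explicit surface in $\mathbb R^3$ and compare this surface with its own dilates.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded convex domain with outer unit normal $\nu$. Its boundary curvature may vanish. For $p>1$ we consider solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of

$$-\Delta u=u^p,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

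Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $L=-\Delta-pu^{p-1}$, and put

$$S_p(\Omega)=\inf_{0\ne w\in H^1_0(\Omega)}\frac{\|\nabla w\|_{L^2}^2}{\|w\|_{L^{p+1}}^2}.$$

**Theorem.** *Problem (1) has exactly one solution $u$. It is a ground state, that is, it attains $S_p(\Omega)$, and*

$$\int_\Omega u^{p+1}=S_p(\Omega)^{\frac{p+1}{p-1}},\qquad \lambda_1<0<\lambda_2,\qquad D^2\big(u^{-\frac{p-1}2}\big)>0\ \text{ in }\Omega .$$

### Previous results

Uniqueness on convex domains was conjectured by Dancer [6]. It was known for discs [8], for domains symmetric and convex in two orthogonal directions [5, 6], for $p$ near $1$ [11], and for large $p$ [7]. Lin [11] proved that the ground state is unique and that its $-\frac{p-1}{2}$ power is convex; see also [3].

The theorem above is due to Chen, Luo, Peng, Zhong and Zhou [4]. It was obtained independently by Bartolucci, Cosentino, Dutta and Thizy [2], who also treat nonsmooth convex domains, which we do not consider. For smooth domains, both proofs have four parts.

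1. They import the uniqueness and strict power concavity of ground states, which rest on [11] and a constant rank theorem.
2. They solve a Minkowski-type problem, with regularity. This gives a second convex domain whose ground state has the same ratio of $(\partial_\nu u)^2$ to curvature as $u$, as a function of the normal.
3. They identify the two solutions by applying the similarity principle and a boundary argument to a difference of Hessians.
4. If the curvature vanishes somewhere, they perturb the domain together with the possibly degenerate solution.

### What is new

The contribution of this paper is a proof that needs none of these four parts and quotes no earlier result about (1).

From any solution $u$ we write down an immersed disc $X$ in the upper half-space. It has a convex planar boundary and satisfies a *dilation invariant* mean curvature equation (§2). An explicit deformation shows that $X$ bounds an immersed solid (§3). Growing a small copy of $X$ inside this solid shows that $X$ is star-shaped (§4). Two classical nodal arguments then give $D^2(u^{-(p-1)/2})>0$ and $\lambda_2>0$ for every solution (§§5–6). Uniqueness follows by connectedness (§7).

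Several ingredients have antecedents.

- The map $Y$ below is the gradient of the Airy potential of the stress–energy tensor; compare Smyrnelis [13].
- For harmonic functions our surfaces reduce to the minimal surfaces used by Traizet [14], and our deformation to that of López and Ros [12].
- The use of chord–arc bounds to preserve mean-convex Alexandrov embeddedness appears in Hauswirth, Kilian and Schmidt [10].
- Section 5 uses the Radó–Kneser argument (compare [1]), and Lemma 6 is Lin's nodal argument [11].

We use only textbook tools: elliptic regularity, the strong maximum principle and Hopf's lemma [9], Courant's nodal domain theorem, unique continuation, and the continuity of Dirichlet eigenvalues under smooth changes of domain. In particular, a solution of (1) is real analytic in $\Omega$, belongs to $C^3(\overline\Omega)$, and satisfies $\nabla u=-|\nabla u|\nu\neq0$ on $\partial\Omega$.

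In §§2–6, $u$ is an arbitrary solution of (1).

## 2. A family of surfaces

Put

$$F(t)=\frac{t^{p+1}}{p+1},\qquad P=\tfrac12|\nabla u|^2+F(u).$$

Then $P>0$ on $\overline\Omega$. Writing $u_i=\partial_iu$, we have

$$\partial_2(P-u_1^2)+\partial_1(u_1u_2)=u_2(\Delta u+u^p)=0,$$

and the same holds with the indices exchanged. Since $\Omega$ is simply connected, there is $Y\in C^2(\overline\Omega;\mathbb R^2)$, unique up to an additive constant, with

$$DY=P\,\mathrm{Id}-\nabla u\otimes\nabla u .$$

Let $\Pi=\mathbb R^2\times[0,\infty)$. For $c\ge0$ define $X^c:\overline\Omega\to\Pi$ by

$$X^c(x)=\big(Y(x)+cx,\ \varphi_c(u(x))\big),\qquad \varphi_c(t)=\int_0^t\sqrt{2(F(r)+c)}\,dr .$$

We omit the superscript when $c=0$. Mean curvature means the sum of the principal curvatures, and is positive for a sphere with its outer normal.

**Lemma 1.**

(a) *$X^c$ is a conformal immersion of $\overline\Omega$. Its unit normal in the direction of $\partial_1X^c\times\partial_2X^c$ is*

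$$N^c=\frac{\big(-\varphi_c'(u)\nabla u,\ F(u)+c-\frac12|\nabla u|^2\big)}{P+c}.$$

(b) *Its mean curvature $H^c$ is positive in $\Omega$. For $c=0$,*

$$H=m\,\frac{1+N_3}{X_3},\qquad m=\frac{2(p+1)}{p+3}. \tag{2}$$

(c) *$X^c_3>0$ in $\Omega$, and $X^c$ maps $\partial\Omega$ bijectively onto a convex curve in the plane $\partial\Pi$. The outer normal of this curve at $X^c(x)$ is $\nu(x)$. If $c>0$, the surface meets $\partial\Pi$ transversally.*

(d) *Given $c_0>0$, there are $\varepsilon,\kappa>0$ such that, for all $c\in[0,c_0]$,*

$$|X^c(x)-X^c(y)|\ge\kappa|x-y|\quad\text{if } |x-y|\le2\varepsilon\ \text{ or }\ \{x,y\}\cap\partial\Omega\ne\emptyset. \tag{3}$$

*Proof.* Write $F=F(u)$ and $\varphi'=\varphi_c'(u)$. Then $\varphi'^2=2(F+c)$ and $\varphi'\varphi''=u^p$.

(a) At a given point, choose a positive orthonormal basis $n,\tau$ with $\nabla u=\rho n$. Then

$$\partial_nX^c=\big((F+c-\tfrac12\rho^2)\,n,\ \varphi'\rho\big),\qquad \partial_\tau X^c=\big((P+c)\,\tau,\ 0\big).$$

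These vectors are orthogonal, both have length $P+c$, and their cross product is $(P+c)^2N^c$.

(b) Since $DY$ is symmetric with trace $2F$, we have $\Delta Y=\nabla(2F)=2u^p\nabla u$. Hence

$$\Delta X^c=\big(2u^p\nabla u,\ \varphi''\rho^2-\varphi'u^p\big)=-\frac{2u^p}{\varphi'}(P+c)\,N^c .$$

By conformality, $\Delta X^c=-(P+c)^2H^cN^c$. Therefore

$$H^c=\frac{2u^p}{\varphi'\,(P+c)}>0 .$$

For $c=0$ we have $1+N_3=\varphi'^2/P$, $X_3=2u\varphi'/(p+3)$ and $\varphi'^2=2u^{p+1}/(p+1)$. These give (2).

(c) If $\tau$ is the unit tangent of $\partial\Omega$, then $\partial_\tau(Y+cx)=(P+c)\tau$. So the image is a regular closed curve whose tangent turns monotonically through a total angle $2\pi$. Such a curve is simple and convex. For $c>0$, the horizontal part of $N^c$ is nonzero on $\partial\Omega$, which is transversality.

(d) The matrix $DX^c(x)$ is uniformly continuous in $(c,x)\in[0,c_0]\times\overline\Omega$, and it stretches every vector by a factor of at least $\min P$. Integrating along the segment $[x,y]$ gives (3) for $|x-y|\le2\varepsilon$, if $\varepsilon$ is small. On the compact set of triples $(c,x,y)$ with $x\in\partial\Omega$ and $|x-y|\ge2\varepsilon$, we have $X^c(x)\ne X^c(y)$ by (c). So it suffices to decrease $\kappa$. ∎

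## 3. The surfaces bound immersed solids

We do not know in advance that $X^c$ is embedded. We show instead that it bounds an immersed solid, that is, it is Alexandrov embedded. Let

$$M=\{(x,t):x\in\overline\Omega,\ 0\le t\le u(x)\},\qquad \hat x=(x,u(x)),\qquad \Sigma=\{\hat x:x\in\overline\Omega\}.$$

Thus $\Sigma$ is the boundary of $M$ relative to $\Pi$.

**Definition.** A *filling* of $X^c$ is a map $I:M\to\Pi$ with $I(\hat x)=X^c(x)$ for all $x\in\overline\Omega$, which agrees near each point of $M$ with some orientation-preserving homeomorphism of $\Pi$.

We record what a filling looks like locally. Call the image under $X^c$ of a small neighbourhood of $x$ the *sheet at $x$*. Call the side of the sheet opposite to $N^c$ its *inner side*.

- A point of $M\setminus\Sigma$ has a neighbourhood that $I$ maps homeomorphically onto a convex, relatively open subset of $\Pi$.
- Suppose that $x\in\Omega$, or that $x\in\partial\Omega$ and $c>0$. Then $I$ maps a neighbourhood of $\hat x$ in $M$ homeomorphically onto the closed inner side of the sheet at $x$, within a neighbourhood of $X^c(x)$ in $\Pi$. Indeed, the homeomorphism in the definition takes the two sides of $\Sigma$ to the two sides of the sheet, and orientation determines which is which.

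We call these neighbourhoods *charts*.

Suppose that $c>0$. For $a,b\in M$, let $d(a,b)$ be the infimum of the Euclidean length of $I\circ\gamma$ over all paths $\gamma$ from $a$ to $b$ in $M$. By Lemma 1(c), the image of a chart can be taken $C^1$-diffeomorphic to a convex set: a ball, a half-ball or a quarter-ball. Hence every point has a neighbourhood in which

$$|I(a)-I(b)|\le d(a,b)\le2\,|I(a)-I(b)| . \tag{4}$$

The first inequality holds for all $a,b\in M$. It follows that $d$ is a length metric inducing the topology of $M$. Since $M$ is compact, shortest paths exist.

The next lemma says that positive mean curvature prevents the solid from becoming thin.

**Lemma 2.** *Given $c_0>0$, there is $\Lambda$ such that, for every $c\in(0,c_0]$ and every filling of $X^c$,*

$$|x-y|\le\Lambda\, d(\hat x,\hat y)\qquad\text{for all }x,y\in\overline\Omega .$$

*Proof.* By (3) and the boundedness of $\Omega$, it suffices to show that $d(\hat x,\hat y)\ge\kappa\varepsilon$ whenever $|x-y|\ge\varepsilon$. Choose a pair minimizing $d(\hat x,\hat y)$ under this constraint, and suppose that $d(\hat x,\hat y)<\kappa\varepsilon$. By (3), $x,y\in\Omega$ and $|x-y|>2\varepsilon$. In particular, all nearby pairs satisfy the constraint.

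Let $\gamma$ be a shortest path from $\hat x$ to $\hat y$. It has no intermediate point $\hat z\in\Sigma$. Otherwise one of $|x-z|$ and $|z-y|$ would exceed $\varepsilon$, contradicting minimality. Hence $I\circ\gamma$ is a straight segment, with unit direction $e$ say. It lies above $\partial\Pi$ because its endpoints do.

The segment is orthogonal to the sheets at $x$ and $y$, since otherwise we could shorten $\gamma$ by moving an endpoint. Near each end it lies on the inner side of the sheet. Thus $N^c(x)=-e$ and $N^c(y)=e$.

Write the two sheets as graphs, in the direction $e$, of functions $f_x<f_y$ on $e^\perp$, with the segment lying over the point $0$. Nearby parallel segments between the two sheets lift to $M$ through the finitely many charts that cover $\gamma$. By minimality, $f_y-f_x$ therefore has a local minimum at $0$. But $\nabla f_x(0)=\nabla f_y(0)=0$, so

$$\Delta(f_y-f_x)(0)=-H^c(y)-H^c(x)<0,$$

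a contradiction. ∎

**Proposition 3.** *The surface $X=X^0$ has a filling.*

*Proof.* We use two elementary facts. First, a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant (McShane's extension). Second, let $k:\Pi\to\mathbb R^2$ have Lipschitz constant less than $1$, and let $\psi$ be a homeomorphism of $[0,\infty)$. Then, by the contraction principle,

$$(q,t)\mapsto\big(q+k(q,t),\ \psi(t)\big) \tag{5}$$

is a homeomorphism of $\Pi$. It is isotopic to the identity, so it preserves orientation.

Extend $Y$ to a Lipschitz map on $\mathbb R^2$, and fix $c_0$ larger than its Lipschitz constant. The map $(x,t)\mapsto(Y(x)+c_0x,\varphi_{c_0}(t))$ has the form (5) up to a horizontal dilation. So it restricts to a filling of $X^{c_0}$. Let $\Lambda$ be given by Lemma 2.

Suppose that $X^c$ has a filling $I$ for some $c\in(0,c_0]$, and let $c'\in[0,c]$ satisfy $c-c'\le1/(3\Lambda)$. By Lemma 2, the map $\hat x\mapsto x$ extends to a map $g:M\to\mathbb R^2$ whose components are $\Lambda$-Lipschitz for $d$. Put

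$$I'=\big((I_1,I_2)+(c'-c)\,g,\ \ \varphi_{c'}\circ\varphi_c^{-1}\circ I_3\big).$$

Then $I'(\hat x)=X^{c'}(x)$. By (4), near each point of $M$ we can write $g=\tilde g\circ I$, where the components of $\tilde g$ are $2\Lambda$-Lipschitz. Extend them to $\Pi$. Then $k=(c'-c)\tilde g$ has Lipschitz constant at most $2\sqrt2/3<1$. So $I'$ is locally $I$ followed by a map of the form (5), and $I'$ is a filling of $X^{c'}$.

The allowed step does not depend on $c$ or $I$, so finitely many steps lead from $c_0$ to $0$. ∎

## 4. The surface $X$ is star-shaped

From now on $c=0$. Choose the additive constant in $Y$ so that the origin lies inside the convex curve $Y(\partial\Omega)$. By Lemma 1(c),

$$Y\cdot\nu>0\quad\text{on }\partial\Omega .$$

Equation (2) is invariant under horizontal translations and under dilations about the origin.

**Proposition 4.** *$X\cdot N\ge0$ in $\Omega$.*

*Proof.* Let $I$ be a filling of $X$. It maps $\overline\Omega\times\{0\}$ into the plane $\partial\Pi$, and the boundary of this disc onto a curve that winds once around the origin. Hence $I(o)=0$ for some $o\in\Omega\times\{0\}$.

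*Lifting rays.* For $y\in\overline\Omega$, let $\gamma_y$ be the path in $M$ with

$$\gamma_y(0)=o,\qquad I(\gamma_y(r))=rX(y),$$

continued up to the first time $\sigma(y)$ at which it reaches $\Sigma$. This is ordinary path lifting for the local homeomorphism $I:M\setminus\Sigma\to\Pi$.

To control the lift at its endpoint, note that each $a\in M$ has a compact neighbourhood $U$ on which $I$ is injective. Some ball about $I(a)$ misses the image of the boundary of $U$ in $M$, and a path cannot leave $U$ while its image stays in that ball. Since $M$ is compact and $X(y)\neq0$, it follows that $\gamma_y$ reaches $\Sigma$ at a time $\sigma(y)\in(0,\infty)$. Covering $\gamma_y$ by finitely many such neighbourhoods shows that $\sigma$ is lower semicontinuous and that $\gamma_y(r)$ is jointly continuous on $\{(y,r):r\le\sigma(y)\}$.

If $y\in\partial\Omega$, the ray is horizontal and meets $X(\overline\Omega)$ only at $X(y)$. Thus

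$$\sigma(y)=1,\quad \gamma_y(1)=\hat y\qquad\text{for }y\in\partial\Omega. \tag{6}$$

*No smaller copy of $X$ touches $X$ from inside.* Suppose that $s=\min\sigma<1$. Then $Z=\{\sigma=s\}$ is a nonempty compact subset of $\Omega$. Let $y\in Z$ and write $\gamma_y(s)=\hat x$. Then $X(x)=sX(y)$, so $x\in\Omega$.

For $y'$ near $y$, the point $\gamma_{y'}(s)$ is defined and lies in the chart at $\hat x$. So the piece of the surface $sX$ near $y$ lies on the closed inner side of the sheet at $x$, and touches the sheet at $X(x)$. There, its mean curvature with respect to the normal $N(x)$ is at least $H(x)>0$. Its mean curvature with respect to $N(y)$ is $H(y)/s$, which is also positive. Hence $N(y)=N(x)$.

As graphs over their common tangent plane, the two surfaces therefore solve the same quasilinear elliptic equation (2). They are ordered and they touch, so by the strong maximum principle they coincide near $X(x)$. Thus $\gamma_{y'}(s)\in\Sigma$ for all $y'$ near $y$, and $Z$ is open. This is impossible for a nonempty compact subset of $\mathbb R^2$.

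*Conclusion.* We have shown that $\sigma\ge1$. The continuous maps $y\mapsto\gamma_y(1)$ and $y\mapsto\hat y$ have the same composition with the locally injective map $I$. So the set where they agree is open and closed in $\overline\Omega$, and by (6) it is all of $\overline\Omega$. For $y\in\Omega$, the point $rX(y)$ therefore approaches $X(y)$ from the inner side of the sheet at $y$ as $r\uparrow1$. Hence $X(y)\cdot N(y)\ge0$. ∎

## 5. Convexity

Call a continuous map $\eta$ from a Jordan curve to $\mathbb R^2$ a *convex loop* if it runs once around the boundary of a bounded convex domain, monotonically but possibly with pauses. The preimage of an open half-plane under a convex loop is connected.

Suppose that $y:\partial\Omega\to\mathbb R^2$ parametrizes the boundary of a convex body $K$ with outer normal $\nu$, and that $0$ is interior to $K$. Then

$$\frac{\nu}{y\cdot\nu}\ \text{ is a convex loop.} \tag{7}$$

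Indeed, $y\cdot\nu$ is the support function of $K$ at $\nu$, so $\nu/(y\cdot\nu)$ is the boundary point of the polar body of $K$ in the direction $\nu$.

**Proposition 5.** *The function $G=u^{-(p-1)/2}$ satisfies $D^2G>0$ in $\Omega$.*

*Proof.* Under a normal variation of $X$ with speed $w$,

$$\delta H=-\Delta_Xw-|\mathrm{II}|^2w,\qquad \delta N=-\nabla_Xw,\qquad\delta X_3=N_3w .$$

Here $\mathrm{II}$ is the second fundamental form, $\nabla_X$ is the surface gradient, and $\Delta_X=P^{-2}\Delta$. So the linearization of (2) has the form

$$\Delta w+B\cdot\nabla w+Cw=0, \tag{8}$$

with coefficients smooth in $\Omega$. Horizontal translations and dilations preserve (2). Therefore their normal speeds $N_1$, $N_2$ and $X\cdot N$ solve (8).

By Lemma 1(a),

$$X\cdot N=\frac{\varphi_0'(u)}P\,\zeta,\qquad \zeta=-Y\cdot\nabla u+\frac{2u}{p+3}\Big(F(u)-\frac12|\nabla u|^2\Big).$$

On $\partial\Omega$ we have $\zeta=|\nabla u|\,Y\cdot\nu>0$. Proposition 4 and the strong maximum principle for (8) now give $\zeta>0$ on $\overline\Omega$. So

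$$\Xi=\frac{(N_1,N_2)}{X\cdot N}=-\frac{\nabla u}{\zeta}$$

is analytic in $\Omega$ and continuous on $\overline\Omega$. Its components are quotients of solutions of (8), so they solve a common equation

$$\Delta v+\tilde B\cdot\nabla v=0 . \tag{9}$$

On $\partial\Omega$, the map $\Xi=\nu/(Y\cdot\nu)$ is a convex loop by (7).

We claim that $D\Xi$ is invertible everywhere in $\Omega$. Otherwise there are $x_0\in\Omega$ and a unit vector $e$ such that $v=e\cdot(\Xi-\Xi(x_0))$ vanishes at $x_0$ together with its gradient. The function $v$ is a nonconstant solution of (9). By the maximum principle, every component of $\{v>0\}\subset\overline\Omega$ meets $\partial\Omega$. Since $\{v>0\}\cap\partial\Omega$ is connected, $\{v>0\}$ is connected. Likewise $\{v<0\}$ is connected.

By (9), the first nonzero term of the Taylor series of $v$ at $x_0$ is a harmonic polynomial, and its degree is at least two. So there are four short segments issuing from $x_0$ on which, in cyclic order, $v$ has the signs $+,-,+,-$. Joining the two positive segments inside $\{v>0\}$ produces a Jordan curve in $\{v>0\}\cup\{x_0\}$ that separates the two negative segments. This contradicts the connectedness of $\{v<0\}$ and proves the claim.

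Finally,

$$N=\frac{(-2\xi,\ 1-|\xi|^2)}{1+|\xi|^2},\qquad\text{where }\ \xi=\frac{\nabla u}{\varphi_0'(u)}\ \text{ is a constant multiple of }\nabla G .$$

If $D^2G\,a=0$ at some point, then at that point $\partial_aN=0$ and $\partial_a(X\cdot N)=X\cdot\partial_aN=0$. Hence $\partial_a\Xi=0$, so $a=0$. Thus $D^2G$ is everywhere nonsingular and has constant signature. Since $G\to\infty$ at $\partial\Omega$, it has an interior minimum, and so $D^2G>0$. ∎

## 6. The second eigenvalue

Translate $\Omega$ so that $0\in\Omega$, and put $\alpha=2/(p-1)$. By the translation and scaling invariance of the equation, the functions $u_1$, $u_2$ and

$$z=x\cdot\nabla u+\alpha u$$

solve $Lw=0$. For $D\subset\Omega$, let $\lambda_j(D)$ denote the Dirichlet eigenvalues of $L$ in $D$.

**Lemma 6.** *Let $D\subset\Omega$ be a domain bounded by a smooth Jordan curve. Suppose that $z\neq0$ on $\partial D$ and that $\eta=\nabla u/z$ is a convex loop on $\partial D$. Then $\lambda_2(D)\ne0$.*

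*Proof.* Suppose that $\lambda_2(D)=0$. Let $\psi$ be a corresponding eigenfunction and $\psi_n$ its outer normal derivative. By Courant's theorem, $\{\psi>0\}$ and $\{\psi<0\}$ are connected. Paths in $\overline D$ that join interlaced pairs of boundary points must meet. So $\psi_n$ cannot take the signs $+,-,+,-$ in cyclic order on $\partial D$. Hence either $\psi_n$ does not change sign, or $\partial D$ splits into two arcs with $\psi_n\ge0$ on one and $\psi_n\le0$ on the other.

In both cases there is an affine function $\ell\not\equiv0$ such that $\ell(\eta)\psi_n\ge0$ on $\partial D$. In the first case take $\ell=\pm1$. In the second, let $\ell$ vanish on the line through the images under $\eta$ of the two common endpoints of the arcs. If these images coincide, then $\eta$ is constant on one arc, and we use a supporting line at that point.

The function $w=z\,\ell(\eta)$ on $\partial D$ is the restriction of a linear combination of $u_1,u_2,z$. Green's identity therefore gives

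$$\int_{\partial D}z\,\ell(\eta)\,\psi_n=0 .$$

The integrand has one sign, so it vanishes identically. Since $\ell(\eta)\ne0$ on some arc, $\psi=\psi_n=0$ on that arc. Unique continuation gives $\psi\equiv0$, a contradiction. ∎

**Proposition 7.** *$\lambda_1(\Omega)<0<\lambda_2(\Omega)$.*

*Proof.* We have $\int_\Omega uLu=(1-p)\int_\Omega u^{p+1}<0$, so $\lambda_1(\Omega)<0$. On $\partial\Omega$, we have $z<0$ and $\nabla u/z=\nu/(x\cdot\nu)$. By (7) and Lemma 6, $\lambda_2(\Omega)\ne0$. It remains to show that $\lambda_2(\Omega)\ge0$.

Since $D^2G>0$ and $G\to\infty$ at $\partial\Omega$, the map $\nabla G:\Omega\to\mathbb R^2$ is a diffeomorphism. The Legendre transform $G^*$, given by $G^*(\nabla G)=x\cdot\nabla G-G$, is smooth and strictly convex. It attains its minimum $-G(0)<0$ at $\nabla G(0)$, so its sublevel sets are bounded. Hence the sets

$$D_t=\{x\in\Omega:G^*(\nabla G(x))<t\},\qquad t\ge0,$$

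form a smooth increasing family of smooth Jordan domains exhausting $\Omega$. From $u=G^{-\alpha}$ we get

$$\nabla u=-\alpha G^{-\alpha-1}\nabla G,\qquad z=-\alpha G^{-\alpha-1}\,G^*(\nabla G).$$

Thus $z$ is positive in $D_0$ and vanishes on $\partial D_0$, so $0=\lambda_1(D_0)<\lambda_2(D_0)$. For $t>0$ we have $\nabla u/z=\nabla G/t$ on $\partial D_t$. This is a convex loop, because $\nabla G$ maps $\partial D_t$ homeomorphically onto the convex curve $\{G^*=t\}$. By Lemma 6, the continuous function $t\mapsto\lambda_2(D_t)$ never vanishes, so it stays positive. By the min–max principle and the density of $C_c^\infty(\Omega)$ in $H_0^1(\Omega)$,

$$\lambda_2(\Omega)=\lim_{t\to\infty}\lambda_2(D_t)\ge0. \qquad ∎$$

## 7. Uniqueness

We finish with the normalized inverse iteration. Give $H^1_0(\Omega)$ the inner product $\langle v,w\rangle=\int\nabla v\cdot\nabla w$, with norm $\|\cdot\|$. The set

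$$\mathcal C=\{w\in H_0^1(\Omega):w\ge0,\ \|w\|=1\}$$

is connected. Define

$$A(w)=(-\Delta)^{-1}(w_+^p),\qquad T(w)=\frac{A(w)}{\|A(w)\|},\qquad J(w)=\int_\Omega w_+^{p+1}.$$

Since $H_0^1(\Omega)$ embeds compactly in every $L^q$ with $q<\infty$, the map $A$ is compact and $C^1$. On $\mathcal C$ we have $\|A(w)\|\ge\langle A(w),w\rangle=J(w)>0$, and $T$ maps $\mathcal C$ to itself. The map $u\mapsto u/\|u\|$ is a bijection from the solutions of (1) to the fixed points of $T$ in $\mathcal C$.

*Every fixed point is attracting.* Let $u$ solve (1), and put $K\phi=(-\Delta)^{-1}(pu^{p-1}\phi)$. This operator is compact, self-adjoint and nonnegative, and $Ku=pu$. The quadratic form of $L$ is $\langle\phi-K\phi,\phi\rangle$. If $K$ had an eigenvalue $\ge1$ on $u^\perp$, this form would be nonpositive on a two-dimensional space, contrary to Proposition 7. So $K$ has norm less than $1$ on $u^\perp$.

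The derivative of $T$ at $u/\|u\|$ is $K$ followed by the orthogonal projection onto $u^\perp$. It therefore has norm less than $1$, and all orbits starting near $u/\|u\|$ converge to $u/\|u\|$.

*Every orbit converges to a fixed point.* For $w\in\mathcal C$, the convexity of $J$ gives

$$J(Tw)-J(w)\ge(p+1)\langle A(w),Tw-w\rangle=\frac{p+1}2\,\|A(w)\|\,\|Tw-w\|^2\ge J(w)\,\|Tw-w\|^2 .$$

Let $w_k=T^kw$. The sequence $J(w_k)$ is nondecreasing and bounded, so $\|w_{k+1}-w_k\|\to0$. Since $A$ is compact and $\|A(w_k)\|\ge J(w)>0$, a subsequence of $(w_k)$ converges. Its limit is a fixed point. This fixed point is attracting, so the whole sequence converges to it.

*Conclusion.* The basins of attraction of the fixed points are nonempty, disjoint and open in $\mathcal C$, and they cover $\mathcal C$. Since $\mathcal C$ is connected, there is exactly one fixed point. Thus (1) has exactly one solution $u$.

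Since $J$ is nondecreasing along orbits, $J(w)\le J(u/\|u\|)$ for every $w\in\mathcal C$. Replacing $w$ by $|w|$ does not change the Sobolev quotient, so $u$ attains $S_p(\Omega)$. Together with $\|u\|^2=\int_\Omega u^{p+1}$, this gives

$$S_p(\Omega)=\Big(\int_\Omega u^{p+1}\Big)^{\frac{p-1}{p+1}}.$$

The remaining assertions of the theorem are Propositions 5 and 7. ∎
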